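\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\LL{{\mathbb L}}
\def\e{{\mathbf e}}
\def\ee{{\mathfrak e}}
\def\Ell{{\rm Ell}}
\def\ch{{\rm ch}}
\def\SL{{\rm SL}(2,\Z)}
\def\Sp{{\rm Sp}(4,\Z)}
\def\sB{{\mathsf B}}
\def\sa{{\mathsf a}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill\framebox[2.5mm]{\phantom{x}}\medskip}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Mathieu Moonshine and Hyperk\"ahler Manifolds of Type $K3^{[n]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove for every $n$ that the complex elliptic genus of a manifold of type $K3^{[n]}$ is a virtual module for the Mathieu group $M_{24}$, compatibly with all symplectic automorphisms which act on cohomology like elements of $M_{24}$. The module is the one predicted by second quantized Mathieu moonshine. This was known for $n\leq 2$.

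The main cases are the orders $11$, $14$ and $15$, which do not come from K3 surfaces. For these we express the equivariant elliptic genus by theta functions attached to cyclic covers of a curve of genus two.
\end{abstract}

\section{Introduction}

Mathieu moonshine attaches a Jacobi form to every element of $M_{24}$, but a finite symplectic automorphism of a K3 surface has order at most~$8$. On deformations of the Hilbert schemes of points of K3 surfaces, called manifolds of type $K3^{[n]}$, further elements of $M_{24}$ become geometric. We show that they obey moonshine in every dimension.

\subsection{Mathieu Moonshine}

Write $\e(x)=e^{2\pi i x}$, $q=\e(\tau)$, $y=\e(z)$ and $p=\e(\sigma)$. The observation of Eguchi, Ooguri and Tachikawa~\cite{EOT} led to weak Jacobi forms
$$\phi_g=\frac{e(g)}{12}\,\phi_{0,1}+f_g\,\phi_{-2,1}=\sum_{m,l} c_g(m,l)\,q^my^l,\qquad g\in M_{24},$$
tabulated in~\cite{CD}. Here $e(g)$ is the number of fixed points of $g$ on $24$ letters, $f_g$ has weight~$2$, and $\phi_{0,1}=y+10+y^{-1}+O(q)$, $\phi_{-2,1}=y-2+y^{-1}+O(q)$. The form $\phi_g$ depends only on the cycle shape of $g$. By Gannon's theorem~\cite{G}, $g\mapsto c_g(m,l)$ is the character of a virtual $M_{24}$-module $K_{m,l}$.

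Let $K^{(n)}$ be the coefficient of $p^n$ in the total symmetric power of $\bigoplus_{j\geq1,m,l}K_{jm,l}\,p^jq^my^l$. This is a graded virtual $M_{24}$-module. Its characters $\phi_g^{(n)}$ are given by
\begin{equation}\label{second}
\sum_{n\geq 0}\phi_g^{(n)}p^n=\exp\Bigl(\sum_{k\geq1}\frac1k\sum_{j\geq1,\,m\geq0,\,l}c_{g^k}(jm,l)\,(p^jq^my^l)^k\Bigr).
\end{equation}
This twined form of the product of Dijkgraaf, Moore, Verlinde and Verlinde~\cite{DMVV} was introduced by Cheng~\cite{C}; see also~\cite{PV}.

\subsection{The complex elliptic genus}

For an automorphism $g$ of finite order of a compact complex manifold $X$ of dimension $2n$, the equivariant elliptic genus is the holomorphic Lefschetz number
$$\Ell_g(X;\tau,z)=y^{-n}\chi\Bigl(g;X,\bigotimes_{m\geq1}\Lambda_{-yq^{m-1}}T^*\otimes\Lambda_{-y^{-1}q^m}T\otimes S_{q^m}(T\oplus T^*)\Bigr).$$
It is invariant under deformations of $(X,g)$.

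Creutzig and H\"ohn~\cite{CH} proved that the elliptic genus of a K3 surface is a virtual $M_{24}$-module compatible with all finite symplectic group actions, and that $\Ell_g=\phi_g$. Song~\cite{So} and Wendland~\cite{W} realized these characters on the cohomology of the chiral de Rham complex. In higher dimensions, Borisov and Libgober~\cite{BL} proved $\Ell_1=\phi^{(n)}_1$. Their McKay correspondence also covers automorphisms induced from a surface, as we recall in Proposition~\ref{small}. H\"ohn and Mason~\cite{HM} classified the finite symplectic groups for $n=2$, determined the fixed point data, and carried out the comparison with~\eqref{second} in that dimension. There the orders $11$, $14$ and $15$ appear. By the constructions in~\cite{Hu,Mo2} they occur for infinitely many~$n$. To our knowledge their elliptic genera have not been computed for $n>2$.

\subsection{Results and Organization}

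Let $X$ be of type $K3^{[n]}$ with $n\geq2$. We call a finite symplectic automorphism $g$ of $X$ {\it of Mathieu type\/} if its characteristic polynomial on $H^2(X,\Q)\oplus\Q$ is that of an element of $M_{24}$ on $\Q^{24}$. That element is again denoted by $g$. Our main result is (Theorem~\ref{main}):

\begin{introthm}
For every $n\geq2$, every manifold $X$ of type $K3^{[n]}$ and every symplectic automorphism $g$ of $X$ of Mathieu type one has $\Ell_g(X)=\phi_g^{(n)}$.
\end{introthm}

The module theorem of~\cite{CH} therefore holds in all dimensions (Corollary~\ref{module}):

\begin{introthm}
Let $H\subset M_{24}$ act symplectically on a manifold $X$ of type $K3^{[n]}$ such that $H^2(X,\Q)\oplus\Q\cong\Q^{24}$ as $H$-modules. Then the elliptic genus of $X$, as a graded virtual $H$-module, is the restriction of $K^{(n)}$.
\end{introthm}

In Section~\ref{groups} we reduce to the orders $11$, $14$, $15$ and identify the fixed components with moduli spaces on a second K3 surface, building on Beckmann and Oberdieck~\cite{BO}. In Section~\ref{fixed} we evaluate the fixed point formula by periods of a curve of genus two. In Section~\ref{moonshine} we show that the result is a meromorphic Siegel modular function with the same poles as the one coming from~\eqref{second}.

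The method takes several ideas from physics. The curve is the Seiberg--Witten curve of~\cite{HIV}, and our computation is modelled on the limit shapes of~\cite{NO,NP} and the Dyson--Schwinger equations of~\cite{Ne}. For order two, twisted partition functions of genus two were related to dyon counting functions in~\cite{DG,BCP}. That poles determine such counting functions is the theme of~\cite{PVZ}.

\section{Symplectic automorphisms and the Mathieu group $M_{24}$}\label{groups}

\subsection{Coinvariant lattices}

The non-trivial cycle shapes in $M_{24}$ with a fixed point and at least four cycles are
\begin{equation}\label{shapes}
\begin{gathered}
1^82^8,\quad 1^63^6,\quad 1^42^24^4,\quad 1^45^4,\quad 1^22^23^26^2,\quad 1^37^3,\quad 1^2\,2\,4\,8^2,\\
1^211^2,\qquad 1\cdot2\cdot7\cdot14,\qquad 1\cdot3\cdot5\cdot15 .
\end{gathered}
\end{equation}
Let $g$ be such an element, of order $N$ and with cycle lengths $k_i$, and put $\eta_g=\prod\eta(k_i\tau)$. In the Leech lattice $\LL$ let $L$ be the orthogonal complement of $\LL^g$. Then $D=L^*/L\cong\bigoplus\Z/k_i$, and $g$ acts trivially on $D$; see~\cite[Table~1]{HM}.

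Suppose first that $N$ is squarefree. Then $L$ has level $N$, and $t_g=\Theta_{\LL^g}/\eta_g$ is invariant under $\Gamma_0(N)$ and all Atkin--Lehner involutions~\cite{KT,Sch}. Let $\rho$ be the Weil representation on $\C[D]=\bigoplus\C\ee_\gamma$ under which the theta series of the cosets of $L$ transform. Let $\mathsf S$, $\mathsf T$ be the standard generators of $\SL$, and let $[f]_\nu$ be the part of a Fourier series with exponents in $\nu+\Z$. For $d\,|\,N$ define $\theta^{(d)}=\sum\theta^{(d)}_\gamma\ee_\gamma$ by
$$\theta^{(d)}_\gamma=\frac{1}{\eta_{g^d}}\sum_{\lambda\in L+\gamma,\ g^d\lambda=\lambda}q^{\lambda^2/2}.$$
Identities of the following kind are known~\cite{Sch,Moe}. We prove the form we need.

\begin{lem}\label{theta}
For squarefree $N$ one has
$$\theta^{(d)}=\sum_{M\in\Gamma_0(N)\backslash\Gamma_0(N/d)}(\eta_g^{-1}|M)\,\rho(M)^{-1}\ee_0
=\sum_{e|d}\ \sum_{e\gamma=0}e\,\bigl[\eta_g(\tau/e)^{-1}\bigr]_{\gamma^2/2}\,\ee_\gamma .$$
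\end{lem}

\pf For $e\,|\,N$ choose $M_e\in\SL$ congruent to $\mathsf S$ modulo $e$ and to $1$ modulo $N/e$. Let $T$ be the vector of theta series of the cosets of $\LL^g$, which transforms dually to $\rho$. We have
$$(\eta_g^{-1}|M_e)\,\rho(M_e)^{-1}\ee_0=\eta_g(\tau/e)^{-1}\sum_{e\gamma=0}\ee_\gamma .$$
Indeed, this is clear up to a constant, and pairing with $T$ shows that the constant is $1$ because $t_g|M_e=t_g(\tau/e)$. The cosets are represented by the $M_e\mathsf T^j$ with $e\,|\,d$ and $j$ modulo $e$. So the two sums agree; call them $f$.

We may assume $d>1$. Then $N/d$ is $1$ or a prime $\ell$. Put $h=g^d$. Both $f$ and $\theta^{(d)}$ transform with $\rho$ under $\Gamma_0(N/d)$. For $\theta^{(d)}$ this holds up to a character, which is trivial since the pairing of $\theta^{(d)}$ with $T$ is $t_h$.

Let $\lambda\in L+\gamma$ be fixed by $h$ with $0<\lambda^2<2$. Let $e$ be the order of $\gamma$ and $e'$ the length of the orbit of $\lambda$. From $e'\lambda=\sum_{j<e'}(1-g^j)\lambda\in L$ we get $e\,|\,e'$. As $L$ has no roots,
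$$2e'\lambda^2=\sum_{j<e'}\bigl((1-g^j)\lambda\bigr)^2\geq4(e'-1).$$
Since $e\lambda^2$ is even, this forces $e'=e$ and $\lambda^2=2-2/e$. If $\mu$ is another such vector in the same coset, the mean of $(\lambda-g^j\mu)^2$ is less than~$4$, so $\mu$ lies in the orbit of $\lambda$. Thus the principal part of $\theta^{(d)}$ consists of $q^{-1}\ee_0$ and some of the terms $e\,q^{-1/e}\ee_\gamma$ with $e\gamma=0$ and $\gamma^2/2\equiv-1/e$. The principal part of $f$ consists of all of them.

If $N/d=\ell$, the same holds at the second cusp in the variable $q^{1/\ell}$. Namely, $M_\ell$ replaces $\tau$ by $\tau/\ell$ in the eta products, and $L^h$ by $(L^h)^*\cap\ell^{-1}L^h\subset(\LL^h)^*$. The Atkin--Lehner invariance of $t_g$ and $t_h$ shows that the constant factors for $f$ and $\theta^{(d)}$ agree, and that $(\LL^h)^*(\ell)$ is even without roots.

Consequently, the only polar terms of $f-\theta^{(d)}$ have $e=d$. This is clear for prime $d$, and for composite $d$ it follows from the lemma for the prime divisors. Hence $\eta_g(f_0-\theta_0^{(d)})$ is a modular function for $\Gamma_0(N)$ without poles. It vanishes at $\infty$, so it is zero. Applying $M_d$ gives $\sum_\gamma(f_\gamma-\theta^{(d)}_\gamma)=0$. At each cusp the polar coefficients are non-negative multiples of one constant, so they vanish. Then $f-\theta^{(d)}$ is holomorphic of negative weight, hence zero. \qed

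\begin{lem}\label{short}
For all shapes in~\eqref{shapes}, every class of prime order in $D$ contains a vector of norm less than $4$.
\end{lem}

\pf For squarefree $N$ apply Lemma~\ref{theta} with $d$ the order of the class. All coefficients of $\eta_g^{-1}=q^{-1}+\cdots$ are positive, so $\theta^{(d)}_\gamma$ has a term with exponent less than $1$.

Let $N=4$ or $8$, and let $K=\{x\in L: gx=-x\}$. Since $|D|=\det(1-g\,|\,L)$, we have $L=(1-g)L^*$. Therefore $\frac12K\subset L^*$, and by counting, $\frac12K/K$ is the $2$-torsion of $D$. The vectors of $K$ are the $2^{-1/2}\sum a_i\epsilon_i$, where $\epsilon_i$ has alternating entries $\pm1$ on the $i$-th even cycle, and the cycles with odd $a_i$ form a Golay word. For $N=4$, with $2$-cycles $c$, $c'$ and suitably numbered $4$-cycles $T_i$, these words are generated by $T_1T_2$, $T_3T_4$ and $cc'T_1T_3$. For $N=8$ they are generated by the unions of the $4$-cycle with either $8$-cycle. Reducing the $a_i$ modulo $4$ and modulo twice these words gives a vector of norm at most $12$ in each class of $K/2K$. \qed

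\subsection{Automorphisms of Mathieu type}

Let $g\neq1$ be a finite symplectic automorphism of $X$. By~\cite{Ma}, $H^2(X,\Z)=v^\perp$ in the Mukai lattice $\Lambda$ of signature $(4,20)$, with $v$ primitive and $v^2=2n-2$. We use the following facts.
\begin{enumerate}
\item The action extends to $\Lambda$ fixing $v$. Up to the sign of the form, $\Lambda_g=(\Lambda^g)^\perp$ is the coinvariant lattice of an element of ${\rm Co}_0$ with fixed lattice of rank at least~$4$~\cite{GHV,Hu,Mo2,FWZ1}. Such an element is determined up to conjugacy by its characteristic polynomial~\cite[Table~1]{HM}.
\item There is no $s\in\Lambda\cap(\Q v+\Q\Lambda_g)$ outside $\Q v$ with $s^2\geq-2$ and $0\leq(s,v)\leq v^2/2$~\cite{BM,Mo2}.
\item The discriminant group of $\Lambda_g$ can be generated by fewer than ${\rm rk}\,\Lambda^g$ elements. This is Mongardi's conjecture, proved by Fu, Wang and Zheng~\cite{FWZ2}.
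\end{enumerate}

\begin{prop}\label{div}
If $g$ is of Mathieu type, its shape occurs in~\eqref{shapes} and $(v,\Lambda^g)=\Z$.
\end{prop}

\pf The seven shapes without fixed points and with at least four cycles violate fact~3 by~\cite[Table~1]{HM}. For the second claim we argue as in~\cite{Mo2,FWZ2}. If a prime $\ell$ divides $(v,\Lambda^g)$, then $v/\ell$ is glued to a class of order $\ell$ in $D$. By Lemma~\ref{short} there is $s=v/\ell+\lambda\in\Lambda$ with $s^2>-4$. This contradicts fact~2. \qed

\begin{prop}\label{small}
If $g$ is of Mathieu type and of order at most $8$, then $\Ell_g(X)=\phi_g^{(n)}$.
\end{prop}

\pf These shapes occur on K3 surfaces, so every localization of $\Lambda^g$ contains a hyperbolic plane and is spanned by isotropic vectors. By Proposition~\ref{div}, the equations $f^2=0$, $(f,v)=1$ have local integral solutions. They define an affine quadric in an indefinite space of dimension at least $5$. Strong approximation~\cite[104:3]{OM} gives a solution $f\in\Lambda^g$. Now $\langle v,f\rangle^\perp$ is a K3 lattice, and by~\cite{Ni} the action on it comes from a symplectic automorphism of a K3 surface $S$. Hence $(\Lambda,v,g)$ is isomorphic to the triple of $(S^{[n]},g)$. By the Torelli theorem and Markman's description of parallel transport, the two pairs are deformation equivalent~\cite{Ma,Mo1,KMO}. We may take $S$ projective.

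Let $G=\langle g\rangle$ act faithfully on ${\mathbb P}^1$ and put $Y=({\mathbb P}^1)^k$. By~\cite{BL}, for an action without fixed divisors the orbifold elliptic genus equals the singular elliptic genus of the quotient, which is invariant under crepant birational morphisms. Apply this to $(S^{[n]}\times Y)/G\to(S^n\times Y)/(G\times S_n)$. With $\Ell_{a,b}$ denoting the contribution of a commuting pair, we obtain
$$\sum_{a,b\in G}\bigl(\Ell_{a,b}(S^{[n]})-E_{a,b}\bigr)\,\Ell_{a,b}({\mathbb P}^1)^k=0,\qquad E_{a,b}=\frac1{n!}\sum_{\substack{s,t\in S_n\\ st=ts}}\Ell_{as,bt}(S^n),$$
for all $k\geq0$. The $q^0$-term of $\Ell_{a,b}({\mathbb P}^1)$ detects whether $a=1$. In that case the coefficient $-\chi(b;{\mathbb P}^1,T)$ of $qy^{-3/2}$ determines $b^{\pm1}$. The brackets for $(1,g)$ and $(1,g^{-1})$ agree since $g$ is symplectic. So Vandermonde's determinant gives $\Ell_g(S^{[n]})=E_{1,g}$. The usual decomposition into orbits of $\langle s,t\rangle$~\cite{DMVV,C} expresses $\sum_n E_{1,g}\,p^n$ as the right side of~\eqref{second} with $\Ell_{g^k}(S)$ in place of $\phi_{g^k}$. These agree by~\cite{CH}. \qed

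\subsection{The equivariant category}

From now on $N\in\{11,14,15\}$. Then $\Lambda^g$ is positive definite of rank $4$ and determinant $N^2$.

\begin{lem}\label{vone}
There is $v_1\in\Lambda^g$ with $v_1^2\leq4$ and $(v_1,\Lambda^g)=\Z$.
\end{lem}

\pf A Minkowski reduced basis satisfies $\prod b_i^2\leq4N^2$, so $b_1^2\leq4$. Thus $b_1$ works unless $N=14$ and $b_1/2\in(\Lambda^g)^*$. In that case $b_1^2=b_2^2=4$. If also $b_2/2\in(\Lambda^g)^*$, these two classes of norm $1$ generate the $2$-part of the discriminant form, which is then anisotropic or degenerate. But it is hyperbolic: in the coordinates of Lemma~\ref{short} its non-zero classes have norms $1$, $2$, $2$. \qed

In the twistor family of an invariant K\"ahler class we pass to a projective fibre for which $\Lambda^g_{\rm alg}$ has rank $2$ and contains $v$ and $v_1$. Then $\Lambda_{\rm alg}$ has rank $22$ and contains a hyperbolic plane. So $X$ is a moduli space $M_\varsigma(v)$ of stable objects on a K3 surface $S$, with $\varsigma$ in Bridgeland's distinguished component~\cite{Ad,BM}. We recall the following from~\cite{BO}, in particular from Proposition~1.4 and Theorem~1.2.

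The action of $\langle g\rangle$ is induced by a symplectic action on $D^b(S)$, and $\varsigma$ can be chosen invariant. The equivariant category $\mathcal C$ is Calabi--Yau of dimension~$2$. It has a forgetful functor $\pi_*$ with two-sided adjoint $\pi^*$, and an action of the dual group $\langle Q\rangle$, such that $\pi_*\pi^*=\bigoplus g^j$ and $\pi^*\pi_*=\bigoplus Q^j$. There is an induced stability condition $\varsigma'$ whose stacks of semistable objects have proper good moduli spaces. If all semistable objects of class $v$ are stable, then
\begin{equation}\label{torsor}
\bigsqcup_{\pi_*w=v}M_{\varsigma'}(w)\longrightarrow M_\varsigma(v)^g
\end{equation}
is a $\langle Q\rangle$-torsor. The eigenspaces of $g$ on the tangent space at $\pi_*E$ are the ${\rm Ext}^1(E,Q^jE)$. For $j\neq0$ they have dimension $(w,Q^jw)$.

The next result answers~\cite[Question~1.6]{BO} for our three classes.

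\begin{prop}\label{category}
There is an equivalence $\mathcal C\cong D^b(S')$ with a projective K3 surface $S'$ under which $\varsigma'$ lies in the distinguished component.
\end{prop}

\pf {\it Step 1: $HH^0(\mathcal C)=\C$, and likewise for subgroups of $\langle g\rangle$.} The central charge factors injectively through the projection $P$ of $\Lambda_{\rm alg}$ to $\Q\Lambda^g_{\rm alg}$. So semistable objects whose class is primitive in $P$ are stable. A coset of the rank $20$ lattice $\Lambda_g$ contains $\gg m^9$ vectors of each large admissible norm $-m$, whereas non-trivial powers of $g$ fix sublattices of rank at most $12$. Hence there is an isotropic class $f$, primitive in $P$, with $g^kf\neq f$ for $g^k\neq1$. The twisted universal family of the surface $M_\varsigma(f)$ gives an equivalence, and ${\rm Ext}^{\leq0}(E,g^kE)=0$ for all its members. Thus ${\rm Hom}({\rm id},g^k)=0$. The claim follows from Perry's formula $HH^0(\mathcal C)=(\bigoplus_k{\rm Hom}({\rm id},g^k))^g$~\cite{Pe}. By the Calabi--Yau property, $\pi_*$ identifies $HH_2(\mathcal C)$ with $HH_2(S)=H^{2,0}(S)$, so $Q$ acts trivially on this line.

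\smallskip
{\it Step 2: a fixed point with small multiplicities.} By Lemma~\ref{vone}, $v_1$ is primitive in $P$. So $X_1=M_\varsigma(v_1)$ is smooth of dimension $4$ or $6$, with a faithful action. Let $h=g$ for odd $N$ and $h=g^2$ for $N=14$. We claim that $h$ has only isolated fixed points on $X_1$.

Otherwise, work in the category for $\langle h\rangle$ and let $F\subset M_{\varsigma'}(w)$ be a component of positive dimension over $X_1^h$. The normal bundle has rank at most $4$, so $(w,Q^jw)=0$ for some $j\neq0$. If $Q^jF=F$, the multiplicities $(w,Q^iw)$ are constant on the cosets of $\langle j\rangle$ and zero on $\langle j\rangle$. As $h$ has odd order, the normal rank would be at least $6$. So $Q^jF\neq F$. Then the functor $\Phi$ from $D^b(F)$ given by a quasi-universal family, with right adjoint $\Phi^R$, satisfies $\Phi^RQ^j\Phi=0$. By Step~1, all $\Phi^RQ^i\Phi$ vanish on $HH_2(F)$, and so does their sum $(\pi_*\Phi)^R\pi_*\Phi$. But $HH_2(S)\to HH_2(F)$ and $HH_2(F)\to HH_2(S)$ are non-zero, because the symplectic form of $X_1$ and its conjugate restrict non-trivially to $F$. As $HH_2(S)$ is a line, this is a contradiction.

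Hence for every generator $g^k$ the holomorphic Lefschetz formula is a sum of positive terms $\det(1-g^k|T_x)^{-1}$ with value $3$ or $4$. In particular fixed points exist. No eigenvalue has multiplicity $3$ or more, since then one term would be $|1-\e(1/N)|^{-6}>31$ for some $k$.

\smallskip
{\it Step 3: a moduli surface.} Let $E\in\mathcal C$ lie over such a fixed point. The $Q^jE$ are distinct stable spherical objects of one phase. Their Ext-graph is regular of degree at least $4$ with edge multiplicities at most $2$. So it contains a double edge or an induced cycle of simple edges. Call its vertices $E_0,\ldots,E_r$, in cyclic order. Their sum $\delta$ is isotropic. Starting with $E_0$, we add $E_1,\ldots,E_r$ successively as subobjects by non-split extensions. This gives an object of class $\delta$ whose only simple quotient in the abelian category of this phase is $E_0$.

That object is stable in the sense of King for any linear form $\kappa$ with $\kappa(\delta)=0$ and $\kappa(E_i)<0$ for $i\geq1$. Only finitely many classes of subobjects occur, so we can choose $\kappa$ rational and generic. Replace $\delta$ by its smallest positive rational multiple containing a $\kappa$-stable object. Then $\kappa$-semistability and $\kappa$-stability agree. These are the notions defined by a determinant line bundle. On a stack with a good moduli space, the semistable locus of a line bundle has a good moduli space which is projective over the given one~\cite{HL}. We thus obtain a proper moduli space of simple objects. By the Calabi--Yau property it is a smooth symplectic surface, hence projective. Let $S'$ be a component. Objects belonging to different points are orthogonal, and $\mathcal C$ is indecomposable by Step~1. Bridgeland's criterion~\cite{Br1} gives $D^b(S',\alpha)\cong\mathcal C$ for a Brauer class $\alpha$. As $\mathcal C$ has spherical objects, $S'$ is a K3 surface~\cite{HMS}.

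\smallskip
{\it Step 4.} The central charge of $\varsigma'$ has discrete image and is given by a positive plane, and stable objects have $w^2\geq-2$. This is the support property for the full numerical lattice. Deforming $\varsigma'$ in the direction $\kappa$ makes all skyscraper sheaves stable of one phase. So $\varsigma'$ is in the distinguished component~\cite{Br2,HMS}. Finally, $\pi^*$ identifies the rational transcendental lattices. The algebraic Mukai lattice of $\mathcal C$ therefore has rank $22$ and contains a hyperbolic plane. Passing to a fine moduli surface we may assume $\alpha=1$. \qed

\begin{cor}\label{coset}
The coinvariant lattice of $Q$ in $\Lambda'=H^*(S',\Z)$, with its action, is isomorphic to $(L(-1),g)$. The classes in~\eqref{torsor} are the $w=\pi^*v/N+\lambda$ with $w^2\geq-2$, where $\lambda$ runs through a coset $\gamma\in D$ of order $N$. One has $w^2=v^2/N-\lambda^2$, with $\lambda^2$ the positive norm in $L^*$.
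\end{cor}

\pf The map $\pi^*$ is a similarity of ratio $N$ from $\Q\Lambda^g$ onto $\Q\Lambda'^Q$. So the coinvariant lattice is algebraic and negative definite of rank $20$. It is killed by the central charge, hence has no roots~\cite{Br2}, and is a Leech coinvariant lattice by~\cite{GHV,Hu}. The class of $E$ satisfies $(w,Q^jw)\geq0>w^2$, so $Q$ has order $N$ on $\Lambda'$. There is only one such conjugacy class~\cite[Table~1]{HM}.

The map $\pi_*$ embeds $(\Lambda'^Q)^*(N)$ in $\Lambda^g$, and both have determinant $N^2$. Thus $\pi_*\Lambda'=\Lambda^g$. Then $(\pi^*v,\Lambda')=(v,\Lambda^g)=\Z$, which shows that $\gamma$ has order $N$. The space $M_{\varsigma'}(w)$ is non-empty exactly if $w^2\geq-2$~\cite{BM}. \qed

\section{The elliptic genus of the fixed point set}\label{fixed}

\subsection{A curve of genus two}

Let $\vartheta(x)=\vartheta_1(x;\tau)$. For $\Omega=\left(\begin{smallmatrix}\tau&z\\z&\sigma\end{smallmatrix}\right)$ in the Siegel half space $\HH_2$ put
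$$\Theta(x,\xi)=\sum_{k\in\Z}(-W)^kp^{k(k-1)/2}\,\vartheta(x+kz),\qquad W=\e(\xi).$$
This is a translate of a Riemann theta function with characteristic. Let $\mathcal H$ be the union of the $\Sp$-translates of $\{z=0\}$. For $\Omega\notin\mathcal H$ the zero set of $\Theta$ in $\C^2/(\Z^2+\Omega\Z^2)$ is a smooth curve $C$ of genus two. On it,
$$\omega_u=\frac{\Theta(x+u,\xi)}{\partial_\xi\Theta(x,\xi)}\,dx$$
is a holomorphic differential with multiplier $\e(-u)$ along the period $(\tau,z)$ and trivial multiplier along the other three.

In this section $z\neq0$ is small and $p$ is small in terms of $z$. Then $C$ arises from $\C/(\Z+\tau\Z)$ by gluing two slits $[-b,b]$ and $[-b,b]-z$ crosswise. On the slit torus we have $W(x)=\vartheta(x)/\vartheta(x+z)+O(p)$. The neck is a double cover of a disc around $x=0$ with sheets $W(x)$ and $pW(x-z)$. To leading order these solve $\vartheta(x)=W\vartheta(x+z)+p\,\vartheta(x-z)/W$. The branch points $\pm b$ are opposite because of the symmetry $(x,W)\mapsto(-x,p/W)$, and $b^2=-4p\,\vartheta(z)^2/\vartheta'(0)^2+O(p^2)$.

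Let $A$ be the loop around $[-b,b]$, and let $B$ be the path near $0$ from $b-z$ to $b$ with $\int_Bd\xi=\sigma$. For real $u$ modulo $1$ set
$$\delta_u=-\frac{\vartheta'(0)}{\vartheta(u)}\int_A\omega_u,\qquad \Pi_u=\int_B\omega_u\Big/\int_A\omega_u .$$
Both are even in $u$, and $\delta_u=1+O(p)$. Since $\omega_u=-u\,d\xi+O(u^2)$, we have $\delta_0=1$ and $\Pi_0=\sigma$.

We describe these periods by an integral operator. A {\it distribution\/} $\mu$ is a linear form on functions of a variable $t$ near $0$. We write $G_\mu(x)=\mu(1/(x-t))$ and $(H*\mu)(x)=\mu(H(x-t))$. A Laurent series on a small circle around the slit is {\it regular\/} if it has no negative powers of $x$. All objects below depend holomorphically on $p$, and we identify them with their Taylor series in $p$.

Put $x=\frac b2(\zeta+\zeta^{-1})$ and $s=\sqrt{x^2-b^2}$, and expand regular functions as $f=f_0+\sum_{m\geq1}f_m(\zeta^m+\zeta^{-m})$. Define distributions $\sa$ and $\sB f$ by
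$$\sa(f)=f_0,\qquad(\sB f)(\tilde f)=-\sum m f_m\tilde f_m .$$
Then $G_\sa=1/s$ and $G_{\sB f}=\frac d{dx}\sum f_m\zeta^{-m}$. It follows that
\begin{equation}\label{onecut}
s\,(G_\mu-f'/2)\ \text{ is regular}\quad\Longleftrightarrow\quad\mu=\mu(1)\,\sa+\sB f,
\end{equation}
and the regular function is then $\mu(1)-\frac12\sum mf_m(\zeta^m+\zeta^{-m})$. For uniqueness note that $G=O(x^{-2})$ with $sG$ regular implies $G=0$.

Let $K_u'(x)=\vartheta'(0)\vartheta(x+u)/(\vartheta(u)\vartheta(x))$ for $u\neq0$, and $K_0'=\vartheta'/\vartheta$. The difference $K_u-K_0$ of primitives is holomorphic near $0$. With $\nabla f(x)=f(x+z)+f(x-z)-2f(x)$ put
$$H=\log\frac{-x^2\vartheta(x-z)\vartheta(x+z)}{\vartheta(x)^2},\qquad J_u=\nabla(K_u-K_0),\qquad H_u=H+J_u .$$
Note that $J_u\to0$ as $u\to0$. We write $\sB H_u$ for the trace class operator $\mu\mapsto\sB(H_u*\mu)$. Finally let $\mu_u(f)=\int_Af\omega_u\big/\int_A\omega_u$.

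\begin{lem}\label{periods}
One has $\mu_u=(1-\sB H_u)^{-1}\sa$, and
$$2\pi i\,(\sigma-\Pi_u)=\mu_0(J_u*\mu_u),\qquad \delta_u=\frac{\det(1-\sB H_u)}{\det(1-\sB H)} .$$
\end{lem}

\pf On the slit torus write $2\pi i\,\omega_u/\int_A\omega_u=\omega(x)dx$. The trace $\omega(x)+\omega(x-z)$ is regular, so $\omega$ has the singular parts $G_{\mu_u}(x)$ and $-G_{\mu_u}(x+z)$. Therefore
$$\omega(x)=(K_u'*\mu_u)(x)-(K_u'*\mu_u)(x+z).$$
For $u\neq0$ this holds because the difference is a holomorphic section of a non-trivial flat line bundle. For $u=0$ we have $\omega=W'/W$, and Liouville's theorem gives
\begin{equation}\label{W}
W(x)={\rm const}\cdot\mathcal Y(x)/\mathcal Y(x+z),\qquad\mathcal Y=\exp(\log\vartheta*\mu_0).
\end{equation}
Thus $R:=s\,(G_{\mu_u}-(H_u*\mu_u)'/2)$ equals $\frac s2(\omega(x)-\omega(x-z))$, which is regular. The first claim follows from~\eqref{onecut}.

Put $f=H_u*\mu_u$. Then $\mu_u(\log(x-t))=\log(b\zeta/2)+\sum f_m\zeta^{-m}$. Integration of $\omega$ along $B$ gives
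$$2\pi i\,\Pi_u=2\mu_u(\log(b-t))-f(b)+c=2\log(b/2)-\sa(H_u*\mu_u)+c,$$
where $c\in\pi i\Z$ does not depend on $u$. Subtract this from the case $u=0$. By the first claim and the symmetry of $\sB$ and $H$, we have $\sa(H_u*\mu_u)-\sa(H*\mu_0)=\mu_0(J_u*\mu_u)$. This is the second claim.

For the determinant $\Delta_u=\det(1-\sB H_u)$ we vary $b$, as in Rauch's formulas. Let $\nu_\pm(f)=\frac12((f')_0\pm(f')_1)$, so that $sG_{\nu_\pm}=1/(2(x\mp b))$. From $mf_m=\frac b2((f')_{m-1}-(f')_{m+1})$ and $\partial_bf_m=\frac12((f')_{m-1}+(f')_{m+1})$ one gets by telescoping
$$\sum(\pm1)^m mf_m=\pm b\,\nu_\pm(f),\qquad\partial_b\sB=-b\,(\nu_+\otimes\nu_++\nu_-\otimes\nu_-).$$
Put $\mu^\pm=(1-\sB H_u)^{-1}\nu_\pm$ and $\beta_\pm=b\,\nu_\pm(H_u*\mu^\pm)$. Then $\partial_b\log\Delta_u=\beta_++\beta_-$ and
$$s\,\bigl(G_{\mu^\pm}-(H_u*\mu^\pm)'/2\bigr)=\frac1{2(x\mp b)}\mp\beta_\pm+O(x\mp b).$$
The function $(\partial_b\mp\partial_x)G_{\mu_u}$ belongs to a distribution of mass zero. For it, the expression on the left is
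$$s\,(\partial_b\mp\partial_x)(R/s)=(\partial_b\mp\partial_x)R\pm R/(x\mp b).$$
By~\eqref{onecut} this distribution is $\pm2R(\pm b)\mu^\pm$. Comparing constant terms gives
$$\beta_\pm=-\tfrac12(\partial_b\log R)(\pm b),$$
where the derivative is taken at fixed $x$.

After shifting $\xi$ by $\sigma/2$, both $\Theta(x,\xi)$ and $\Theta(x+u,\xi)$ satisfy the heat equation $\partial_\sigma=\alpha\partial_\xi^2$ with $\alpha=1/4\pi i$. Near a branch point write $\Theta=E\cdot((\xi-m)^2-d)$, with a unit $E$ and functions $m$, $d$ of $(x,\sigma)$. Put $T=\Theta(x+u,\xi)/E$. Up to a factor independent of $\sigma$,
$$R=\delta_u^{-1}\,\frac s{\sqrt d}\;\overline T,\qquad\overline T=\tfrac12\bigl(T(m+\sqrt d)+T(m-\sqrt d)\bigr).$$
At the branch point, the heat equation for $\Theta$ and its $\xi$-derivative give $d_\sigma=-2\alpha$ and $m_\sigma=-2\alpha E_\xi/E$. The heat equation for $ET$ then gives
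$$\partial_\sigma\overline T=T_\sigma+m_\sigma T_\xi+\tfrac12d_\sigma T_{\xi\xi}=T\,(\alpha E_{\xi\xi}-E_\sigma)/E .$$
So $\partial_\sigma\log(\delta_uR)$ at $\pm b$ is independent of $u$, and hence so is $\partial_\sigma\log(\Delta_u/\delta_u)$. Since $\Delta_u/\delta_u=1+O(p)$, we get $\Delta_u/\delta_u=\Delta_0$. \qed

\subsection{Integrals over Hilbert schemes}

Let $S$ be a projective K3 surface and $I$ the universal ideal sheaf on $S^{[k]}\times S$. A class $a=\sum a_i$ with $a_i\in H^{2i}$ defines the distribution $a(f)=\sum f^{(i)}(0)\,a_i$. With this convention, $\exp(\ch(V)(f))$ is the multiplicative class of $V$ with characteristic series $e^f$. Let $r$ and $c$ be the K\"unneth components of $\ch(I)$ along $H^0(S)$ and $H^2(S)$. We view them as distributions by means of the grading of $H^*(S^{[k]})$.

Let $\mathcal E$ be the multiplicative class with series $x\vartheta(x-z)/\vartheta(x)$, and put
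$$\langle P\rangle=\sum_{k\geq0}p^k\int_{S^{[k]}}\mathcal E(T)\,P$$
for a power series $P$ in the moments of $r$ and $c$. By~\cite{BL}, $\langle1\rangle=p\,\eta^{24}\phi_{-2,1}/\chi_{10}$, where $\chi_{10}$ is the Igusa cusp form.

\begin{prop}\label{gauss}
Let $H^2(S,\C)=\bigoplus V_u$ be the eigenspace decomposition of an isometry of finite order, which acts by $\e(-u)$ on $V_u$. Let $m_u=\dim V_u$, $\lambda\in H^2(S,\C)$ and $\hat c=c+\lambda r$. Then
$$\Bigl\langle\exp\Bigl(\frac12\sum_u\hat c_{-u}(J_u*\hat c_u)\Bigr)\Bigr\rangle=\langle1\rangle\prod_u\delta_u^{-m_u/2}\,\e\Bigl(\frac12(\lambda_{-u},\lambda_u)(\sigma-\Pi_u)\Bigr),$$
where classes in $H^2(S)$ are contracted with the intersection form.
\end{prop}

\pf We use the recursion of~\cite{EGL}. The nested Hilbert scheme has projections $\varphi$ to $S^{[k]}\times S$ and $\psi$ to $S^{[k+1]}\times S$. It carries a line bundle $\mathcal L$ with $I_{k+1}=I_k-\mathcal L\otimes\mathcal O_\Delta$ in K-theory. Put $Y=\sum(-1)^ic_i(I)x^{1-i}=\exp(\log*\ch(I))$. As $K_S=0$, the push-forward formulas~\cite{EGL,MN} read
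$$\psi_*\frac1{x-c_1(\mathcal L)}=Y-x,\qquad\varphi_*\frac{f(c_1(\mathcal L))}{x-c_1(\mathcal L)}=\bigl[f(x)/Y\bigr]_-,$$
where $[\ ]_-$ keeps the negative powers of $x$. From $T=2-\chi(I,I)$ we get $T_{k+1}=T_k+\mathcal L\otimes I_k^\vee+\mathcal L^{-1}\otimes I_k$, up to a class with Chern character in $H^4(S)$.

Let $\partial$ be the derivation which kills $r$ and sends $(c,\alpha)(f)$ to $f(x)\alpha$ for $\alpha\in H^2(S)$. Modulo $H^4(S)$, replacing $I_k$ by $I_{k+1}$ turns $P$ into $P-(\partial P)'$, evaluated at $x=c_1(\mathcal L)$. Computing one integral with both projections gives, for $\beta\in H^2(S)\oplus H^4(S)$,
\begin{equation}\label{loop}
\Bigl\langle\int_S\beta\,(Y-x)P\Bigr\rangle=p\,\Bigl\langle\int_S\beta\,\bigl[Y^{-1}e^{H*\ch(I)}\bigl(P-(\partial P)'\bigr)\bigr]_-\Bigr\rangle .
\end{equation}

Let first $\beta$ be the point class. Put $Y_+=\exp(\log*r)$ and $Y_-=-p\,e^{H*r}/Y_+$. Then~\eqref{loop} says that $\langle\ \rangle$ annihilates the closed ideal generated by the coefficients of $[Y_++Y_-]_-$. Here we complete with respect to the degree, with $p$ of degree $2$; the functional is continuous because $\dim S^{[k]}=2k$. We have $r(1)=1$ and $r(t)=0$. For $i\geq2$ the coefficient of $x^{1-i}$ is $-r(t^i)/i$ plus products of lower moments plus a multiple of $p$. So the equations have a unique solution in $\C[[p]]$, and $r$ may be replaced by it inside $\langle\ \rangle$.

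This solution is $\mu_0$. Indeed, $\mu_0$ is even of mass one, and for $r=\mu_0$ equation~\eqref{W} shows that $(Y_+,Y_-)$ is a regular unit times $(W(x),pW(x-z))$. Hence $Y_++Y_-$ is regular, and $Y_+-Y_-$ is a regular unit times $s$.

Now let $\beta\in H^2(S)$. The $H^2(S)$-components of $\log Y$ and $H*\ch(I)$ are $-G_c$ and $-(H*c)'$. So~\eqref{loop} says that
$$(Y_+-Y_-)\langle G_cP\rangle+Y_-\langle(H*c)P+\partial P\rangle'$$
is regular. In the second term we may replace $Y_-$ by $-(Y_+-Y_-)/2$. Since $c(1)=0$, criterion~\eqref{onecut} yields
$$\langle cP\rangle=(1-\sB H)^{-1}\sB\,\langle\partial P\rangle .$$
This is Wick's recursion: $c$ is a centered Gaussian variable with covariance $\sB_1=(1-\sB H)^{-1}\sB$ times the intersection form. The formula for a Gaussian integral shows that our expectation is
$$\langle1\rangle\prod_u\det(1-\sB_1J_u)^{-m_u/2}\exp\Bigl(\frac12(\lambda_{-u},\lambda_u)\,\mu_0\bigl(J_u*(1-\sB_1J_u)^{-1}\mu_0\bigr)\Bigr).$$
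Finally $1-\sB_1J_u=(1-\sB H)^{-1}(1-\sB H_u)$, and Lemma~\ref{periods} applies. \qed

\subsection{Implications for the equivariant elliptic genus}

For $u\in\frac1N\Z/\Z$, $u\neq0$, let $m_u$ be the multiplicity of $\e(-u)$ on $L$. Then $\sum m_u=20$, and $m_{1/2}=2$ if $N=14$. For $\lambda\in L^*$ write $\lambda^2=\sum|\lambda_u|^2$ according to the eigenspaces. Put
$$P_u=-\frac\pi{\sin\pi u}\int_A\omega_u=\delta_u\prod_{m\geq1}\frac{(1-\e(u)q^m)(1-\e(-u)q^m)}{(1-q^m)^2},$$
$$F_\gamma(\Omega)=\frac1{\chi_{10}(\Omega)\prod_{u\neq0}P_u^{m_u/2}}\sum_{\lambda\in L+\gamma}\e\Bigl(\frac12\sum_u|\lambda_u|^2\,\Pi_u\Bigr),\qquad\gamma\in D .$$
Since $P_u=P_{-u}$, the product has ten factors and involves no square roots. For a function $\phi$ of index $n$ write $\phi^{\mathsf S}(\tau,z)=\e(-nz^2/\tau)\,\phi(-1/\tau,z/\tau)$.

\begin{thm}\label{formula}
With $\gamma$ as in Corollary~\ref{coset}, $\Ell_g(X)^{\mathsf S}(N\tau,z)$ is the coefficient of $p^{(n-1)/N}$ in
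$$N^{-1}\,\eta_g(\tau)\,\phi_{-2,1}(N\tau,z)\,F_\gamma(\Omega).$$
\end{thm}

\pf Put $k_j(x)=\log\vartheta(x+j\tau;N\tau)+2\pi ijx/N$ and $f_j(x)=k_j(x-z)-k_j(x)$. The holomorphic Lefschetz formula, the transformation law of $\vartheta$ and~\eqref{torsor} give
$$\Ell_g(X)^{\mathsf S}(N\tau,z)=\frac1N\sum_w\int_{M_{\varsigma'}(w)}\prod_ix_i\,e^{f_0(x_i)}\prod_{j\neq0}\exp\bigl(\ch(\mathcal N_j)(f_j)\bigr).$$
Here the $x_i$ are the Chern roots of the tangent bundle and $\mathcal N_j=-\chi(E,Q^jE)$ for the universal object $E$.

Choose an isometry $\Lambda'\otimes\C\cong H^*(S,\C)$ under which $Q$ fixes $H^0\oplus H^4$ and $\pi^*v/N$ becomes $(1,0,*)$. Then $w=e^\lambda(1,0,1-k)$ with $k=w^2/2+1$. We apply Markman's theorem in the form of~\cite[Section~2]{Ob}. It states that a complex isometry matching two Mukai vectors induces a graded isomorphism of the cohomology rings of the moduli spaces. This isomorphism preserves integrals and Chern classes, and it matches the Mukai vectors of the universal families up to the exponential of a class of degree two. For $k=1$ the statement follows from the fact that the universal family defines an equivalence, and for $k=0$ it is trivial.

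We may therefore integrate over $S^{[k]}$, using the Mukai vector $e^\lambda\ch(I)\sqrt{{\rm td}_S}$. Its $H^2(S)$-component is $\hat c$, so
$$\ch(\mathcal N_j)=\ch(T)-2+\bigl(\hat c^{\,\vee},(Q^j-1)\hat c\bigr),$$
where $\vee$ is $(-1)^i$ on $H^{2i}(S^{[k]})$. Since $\prod_{j\bmod N}e^{f_j(x)}=\vartheta(x-z)/\vartheta(x)$, the terms $\ch(T)-2$ combine with the tangent factor to
$$\mathcal E(T)\,\phi_{-2,1}(N\tau,z)/\phi_{-2,1}(\tau,z).$$
Comparing poles and multipliers shows that $\sum_j\e(ju)k_j'=K_u'$, up to a constant if $u=0$. Also $f_{-j}(-x)=k_j(x+z)-k_j(x)$. Hence
$$\sum_{j\neq0}\bigl((\e(ju)-1)f_j(x)+(\e(-ju)-1)f_j(-x)\bigr)=J_u(x),$$
and the remaining terms give the exponential in Proposition~\ref{gauss}. We have $(\lambda_{-u},\lambda_u)=-|\lambda_u|^2$ and $k-1+\lambda^2/2=(n-1)/N$. Moreover, $\prod(P_u/\delta_u)^{m_u/2}=\eta_g/\eta^{24}$. Summing over $\lambda$ proves the claim, as vectors with $k<0$ do not contribute to the coefficient. \qed

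\section{The elliptic genus and Mathieu Moonshine}\label{moonshine}

\subsection{Modularity and poles}

Let $\Gamma^J\subset\Sp$ be the Jacobi group whose factor $\SL$ acts on $\sigma$. We inflate $\rho$ to $\Gamma^J$ and write $F=\sum F_\gamma\ee_\gamma$. For $U\in\SL$ with first column $(a,b)^t$ put
$$U\Omega U^t=\begin{pmatrix}\tau_1&\varepsilon\\\varepsilon&\tau_2\end{pmatrix},\qquad N_a=\gcd(a,N),\quad N_b=\gcd(b,N).$$
(The letter $b$ no longer denotes a branch point.) The components of $\mathcal H$ correspond to splittings of $\Z^4$ into two symplectic planes. Decomposing the vector fixed by $\Gamma^J$ shows that each component is $\Gamma^J$-equivalent to some $\{\varepsilon=0\}$.

\begin{prop}\label{poles}
The function $F$ extends meromorphically to $\HH_2$, with poles only on $\mathcal H$. It satisfies $F\circ M=\rho(M)F$ for $M\in\Gamma^J$, and it is invariant under $\Gamma(N)$ acting on $\tau$. For every $U$,
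\begin{equation}\label{polar}
F_\gamma=(2\pi i\varepsilon)^{-2}\,\theta^{(N_a)}_{b\gamma}(\tau_1)\,\theta^{(N_b)}_{a\gamma}(\tau_2)+O(1).
\end{equation}
\end{prop}

\pf {\it Step 1: monodromy.} The periods continue to the Teichm\"uller space, which is the universal cover of $\HH_2\setminus\mathcal H$. The covering group is generated by Dehn twists about separating curves~\cite{Me}. Riemann's bilinear relation for $\omega_u$ gives $P_u\neq0$ and ${\rm Im}\,\Pi_u>0$. So $F$ is holomorphic there.

Let $\chi\in H^1(C,\Z)$ be the class defining the multipliers, and let $R=\Z[t^{\pm1}]$ be the corresponding local system. The module $\mathcal M=H_1(C;R)/{\rm torsion}$ has the basis $A$, $B$, which is hyperbolic for the skew-hermitian intersection form. Let $\Gamma$ be the stabilizer of $\chi$ in the mapping class group. It maps onto $\Gamma^J$. An element of $\Gamma$ acts on $\mathcal M$ by a unitary matrix $M(t)$. Let $(c,d)$ be the lower row of $M(1)\in\SL$. By the transformation formula for $\Theta$, the element multiplies the vector $(P_u\Pi_u,P_u)^t$ by
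$$(c\sigma+d)^{-1}\,\e(ku/2)\,M(\e(-u))$$
for some integer $k$.

The matrix $M(g)$ is a symplectic automorphism of $L\oplus L$. It preserves $(x,x')$ modulo $2$, since $(x,\beta(g)x)$ is even for $\beta=\bar\beta\in R$. By the theta transformation formula~\cite[Chapter~8]{BiL}, the span of the theta series in the numerators is preserved up to a factor of automorphy of weight $1/2$. That factor is cancelled, up to a constant, by $\chi_{10}\prod P_u^{m_u/2}$. So $\Gamma$ preserves the span of the $F_\gamma$.

The stabilizer of the oriented simple curve dual to $\chi$ and disjoint from $A$ and $B$ still maps onto $\Gamma^J$. For its elements $M(t)=M$ is constant, and $k=0$ because the periods are even in $u$. Poisson summation shows that they act on $F$ by $\rho(M)$.

\smallskip
{\it Step 2: periods near $\varepsilon=0$.} Lift $U$ to a mapping class of the handlebody in which the cycles with periods $(1,0)$ and $(0,1)$ bound discs. This gives cycles $A_i$, $B_i$ on the two sides of a separating curve $Z$, with $\chi(B_1)=a$ and $\chi(B_2)=b$. Every separating curve is $\Gamma$-equivalent to such a $Z$. Put $[a]=(1-t^a)/(1-t)$; then $[a]$ and $[b]$ generate the unit ideal. The meridians generate the submodule $RA$ of $\mathcal M$ and satisfy $(1-t^a)A_1+(1-t^b)A_2=0$. So, for suitable lifts,
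$$A_1=-[b]A,\qquad A_2=[a]A,\qquad Z=\pm\kappa A,\quad\text{where }\kappa=(1-t)[a][b].$$
The Dehn twist about $Z$ fixes $P_u$ and adds $|\kappa(\e(u))|^2$ to $\Pi_u$. As $\kappa(g)\lambda\in L$ for $\lambda\in L^*$, it fixes $F$. By Step~1 all separating twists do. Hence $F$ descends to $\HH_2\setminus\mathcal H$.

Let $h_1=\vartheta(x_1+au;\tau_1)/\vartheta(x_1;\tau_1)$, $h_2=\vartheta(x_2+bu;\tau_2)/\vartheta(x_2;\tau_2)$ and $l_i=(\vartheta'/\vartheta)(x_i;\tau_i)$. Up to a factor $\pm\e(ku/2)$, the differential $\omega_u$ is the residue of
$$\Bigl(h_1h_2+\frac\varepsilon{2\pi i}\bigl(h_1'h_2'+h_1'h_2l_2+h_1l_1h_2'\bigr)+O(\varepsilon^2)\Bigr)dx_1dx_2 .$$
The period over $Z$ is an integral over a small torus $|x_1|=|x_2|={\rm const}$. The term of order $\varepsilon$ does not contribute. Dividing by $\kappa$ gives
$$P_u=\pm\frac{\pi\,\vartheta(au;\tau_1)}{\vartheta'(0;\tau_1)\sin\pi au}\cdot\frac{\pi\,\vartheta(bu;\tau_2)}{\vartheta'(0;\tau_2)\sin\pi bu}+O(\varepsilon^2).$$
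The factor $\e(ku/2)$ is excluded by evenness. The formula extends to the zeros of $\kappa$ because both sides are entire in $u$. If $ab=0$, it follows directly from the tube integral over $A$ described next. The sign is independent of $u$ and drops out of our product of ten factors. Thus
\begin{equation}\label{denominator}
\chi_{10}\prod P_u^{m_u/2}=(2\pi i\varepsilon)^2\,\eta_{g^a}(\tau_1)\,\eta_{g^b}(\tau_2)\,(1+O(\varepsilon^2)).
\end{equation}

If $au\in\Z$, then $h_1$ is constant. The integrals over the tubes around $A_1$ and $B_1$ are residues at $x_2=0$, again without a term of order $\varepsilon$. Their ratio is $\tau_1+O(\varepsilon^2)$. The pair $A_1$, $B_1$ is a hyperbolic basis of $\mathcal M/[a]\mathcal M$. Hence $B=-\overline{[b]}B_1+\beta A$ with $\beta=\bar\beta\in R/[a]$. Also $\beta(1)\equiv0$ modulo $a$, because $B=aB_2-bB_1$ in $H_1(C,\Z)$. So for these $u$, with $t=\e(-u)$,
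$$\Pi_u=|[b]|^2\tau_1+\beta+O(\varepsilon^2).$$
The same holds with the two sides exchanged. For all other $u$, the Schwarz lemma applied to $\e(\Pi_u/|\kappa|^2)$ gives ${\rm Im}\,\Pi_u\geq-\frac{|\kappa|^2}{2\pi}\log|\varepsilon|-O(1)$.

\smallskip
{\it Step 3: the theta series near $\varepsilon=0$.} By the last estimate the term of $\lambda$ is $O(|\varepsilon|^{(\kappa(g)\lambda)^2/2})$. Since $L$ has no roots, the terms with $\kappa(g)\lambda\neq0$ add up to $O(\varepsilon^2)$. The other vectors are uniquely of the form $\lambda'+\lambda''$, with $\lambda'$, $\lambda''\in L^*$ fixed by $g^a$ and $g^b$ respectively.

The phase $\e((\lambda',\beta(g)\lambda')/2)$ is trivial. To see this, put $d=N_a$ and represent $\beta$ by $\sum\beta_jt^j\in\Z[t]/(t^d-1)$. Then $\beta_j=\beta_{-j}$, and
$$(\lambda',\beta(g)\lambda')=\beta(1)\lambda'^2-\tfrac12\sum\beta_jn_j,\qquad n_j=((1-g^j)\lambda')^2\in2\Z .$$
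The first term is even since $d\lambda'^2$ is. The indices $\pm j$ pair up. If $d$ is even, $n_{d/2}$ is divisible by $4$ because $\sum n_j=2d\lambda'^2$.

The map $(\lambda',\lambda'')\mapsto([b](g)\lambda',[a](g)\lambda'')$ is a bijection from our vectors in $L+\gamma$ onto $(L+b\gamma)^{g^a}\times(L+a\gamma)^{g^b}$. Together with~\eqref{denominator} this proves~\eqref{polar}.

\smallskip
{\it Step 4.} Let an element of $\Gamma(N)$ with lower row $(c,d)$ act on $\tau$. It divides $x$, $z$ and the branch points by $c\tau+d$, and subtracts $cz^2/(c\tau+d)$ from $\sigma$. For $u\neq0$ the differential $K_u'dx$ is determined by its pole and its multipliers, so it is unchanged. Thus $H_u$ and $H$ change only by constants, and $J_u$ decreases by $2\pi icz^2/(c\tau+d)$. By Lemma~\ref{periods}, $\Pi_u$ and $\delta_u$ are invariant. The remaining factor $\chi_{10}\eta_g/\eta^{24}$ has weight zero. \qed

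\subsection{The twined Igusa function}

Define $\Phi_g$ by $\ \sum_n\phi_g^{(n)}p^n=p\,\eta_g\,\phi_{-2,1}/\Phi_g$. Let $\Gamma_0^{(2)}(N)\subset\Sp$ consist of the matrices whose lower left block is divisible by $N$.

\begin{prop}\label{igusa}
For $N\in\{11,14,15\}$, $\Phi_g$ is a meromorphic function on $\HH_2$ invariant under $\Gamma_0^{(2)}(N)$. The poles of $\Phi_g^{-1}$ lie on the $\Gamma_0^{(2)}(N)$-translates of $\{z=0\}$, and
$$\Phi_g^{-1}=(2\pi iz)^{-2}\eta_g(\tau)^{-1}\eta_g(\sigma)^{-1}+O(1).$$
\end{prop}

\pf Put $\mathsf E_d=q\frac d{dq}\log\eta(d\tau)$. For $N=11$, $14$, $15$ the form $f_g$ is, respectively~\cite{CD},
$$\tfrac{22}5(\mathsf E_{11}-\mathsf E_1-\eta_g),\qquad\tfrac13(14\mathsf E_{14}-7\mathsf E_7-2\mathsf E_2-5\mathsf E_1-14\eta_g),$$
$$\tfrac14(15\mathsf E_{15}-5\mathsf E_5-3\mathsf E_3-7\mathsf E_1-15\eta_g).$$
The Atkin--Lehner involution $W_e$ replaces $\mathsf E_d$ by $\mathsf E_{de/\gcd(d,e)^2}$. It fixes $\eta_g$ for $e\leq3$ and changes its sign otherwise. We have $f_g|M_e=e^{-1}(f_g|W_e)(\tau/e)$. Let $c^{(e)}(m,l)$ be the coefficients of $\phi_g|M_e$. The series $\sum_{m<1/4}c^{(e)}(m,1)q^m$ equals $2$ for $e=1$ and is otherwise given by the following table.
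$$\begin{array}{c|c|ccc|ccc}
N&11&\multicolumn{3}{c|}{14}&\multicolumn{3}{c}{15}\\ \hline
e&11&2&7&14&3&5&15\\ \hline
&-2q^{2/11}&0&q^{1/7}&-q^{1/7}-2q^{3/14}&0&q^{1/5}&-q^{2/15}-q^{1/5}
\end{array}$$
For $1<d\,|\,N$, the trace of $\phi_g$ to $\Gamma_0(N/d)$ has the coefficients $\sum_{e|d}e\,c^{(e)}(m,l)$. By the table its $q^0$-term is that of $\phi_{g^d}$. At the levels $1$, $2$, $3$, $5$, $7$ this term determines a weak Jacobi form of weight $0$ and index $1$, so the trace is $\phi_{g^d}$. Therefore
$$\Phi_g=pqy\prod_{e|N}\ \prod_{(j,m,l)>0}\bigl(1-(p^jq^my^l)^e\bigr)^{c^{(e)}(jm,l)},$$
where $j,m\geq0$, and $l<0$ if $j=m=0$.

This is the Borcherds product of the vector valued form induced from $\phi_g$ for the lattice $II_{1,1}(N)\oplus II_{1,1}\oplus\langle-2\rangle$. By~\cite[Theorem~13.3]{Bo} and~\cite[Section~3]{CG} it is a meromorphic modular form for $\Gamma_0^{(2)}(N)$ with a character, of weight $\frac12\sum_e c^{(e)}(0,0)=0$. Its divisor is given by the principal part of the induced form. The group is generated by its Jacobi subgroup and the exchange of $\tau$ and $\sigma$~\cite[Lemma~1.1]{CG}. The product is symmetric and begins with $p\,\eta_g\phi_{-2,1}$, so the character is trivial.

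Let $\alpha$ be an element of the discriminant group of $II_{1,1}(N)$, and let $0\leq m<1/4$ with $m\equiv\alpha^2/2$. The corresponding coefficient of $q^{m-1/4}$ in the principal part is $\sum_{e:\,e\alpha=0}c^{(e)}(m,1)$. By the table it is $2$ for $\alpha=0$. It is at most $0$ for $\alpha\neq0$, since the two positive entries are cancelled by those for $e=N$. So $\Phi_g$ vanishes only on those components of $\mathcal H$ in whose equation the coefficient of $\det\Omega$ is divisible by $N$. For the corresponding splitting of $\Z^4$, this means that the standard Lagrangian splits modulo $N$. These components form the orbit of $\{z=0\}$. The expansion at $z=0$ follows from~\eqref{second} and evenness in $z$. \qed

\subsection{Comparing geometry and Mathieu Moonshine}

\begin{thm}\label{main}
Let $X$ be of type $K3^{[n]}$, $n\geq2$, and let $g$ be a symplectic automorphism of Mathieu type. Then $\Ell_g(X)=\phi_g^{(n)}$.
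\end{thm}

\pf The case $g=1$ is~\cite{BL}. By Propositions~\ref{div} and~\ref{small} we may assume $N\in\{11,14,15\}$. Put $\Psi(\Omega)=\Phi_g(-\Omega^{-1}/N)^{-1}$. The Fricke involution normalizes $\Gamma_0^{(2)}(N)$, and $\eta_g(-1/N\tau)=-N\tau^2\eta_g(\tau)$. So $\Psi$ has all the properties stated for $\Phi_g^{-1}$ in Proposition~\ref{igusa}. With $\SL$ acting on $\sigma$, define
$$F'=\sum_{M\in\Gamma_0(N)\backslash\SL}(\Psi\circ M)\,\rho(M)^{-1}\ee_0 .$$
This function obeys the same transformation laws as $F$. We claim that it also satisfies~\eqref{polar}.

Let $U=\left(\begin{smallmatrix}a&a'\\b&b'\end{smallmatrix}\right)$, and let $(c,d)$ be the lower row of $M$. As a function of $U\Omega U^t$, the term $\Psi\circ M$ is the transform of $\Psi$ by a symplectic matrix with lower rows
$$(0,\,0\,|\,a,\,b),\qquad(-cb,\,ca\,|\,da',\,db').$$
It has a pole along $\varepsilon=0$ exactly if, modulo $N$, these rows span the same space as the lower rows of some $(M_1,M_2)\in\SL\times\SL$. Its polar part is then
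$$(2\pi i\varepsilon)^{-2}(\eta_g^{-1}|M_1)(\tau_1)\,(\eta_g^{-1}|M_2)(\tau_2).$$
Consider a prime $\ell\,|\,N$. If $\ell\nmid ab$, the condition is $\ell\,|\,c$, and both $M_i$ have lower row $(0:1)$ modulo $\ell$. If $\ell\,|\,a$, there is no condition, and the lower rows are $(cb^2:d)$ and $(0:1)$. If $\ell\,|\,b$, they are $(0:1)$ and $(ca^2:d)$. So the contributing $M$ correspond bijectively to the pairs in
$$\bigl(\Gamma_0(N)\backslash\Gamma_0(N/N_a)\bigr)\times\bigl(\Gamma_0(N)\backslash\Gamma_0(N/N_b)\bigr).$$
The $\gamma$-component of $\rho(M)^{-1}\ee_0$ is a product over the primes $\ell$. Let $\gamma_\ell$ be the $\ell$-part of $\gamma$. If $\ell\,|\,c$, the factor is $1$ for $\gamma_\ell=0$ and $0$ otherwise. If $\ell\nmid c$, it is $\e(-dc^{-1}\gamma_\ell^2/2)$ times a constant independent of $M$, because the $\ell$-part of $D$ has order $\ell^2$. Hence
$$(\rho(M)^{-1}\ee_0)_\gamma=(\rho(M_1)^{-1}\ee_0)_{b\gamma}\,(\rho(M_2)^{-1}\ee_0)_{a\gamma},$$
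and the claim follows from Lemma~\ref{theta}.

Thus $F-F'$ is holomorphic on $\HH_2$. Its components are invariant under the Heisenberg group in $\Gamma^J$ and under both copies of $\Gamma(N)$. The group generated by these meets every root subgroup of $\Sp$ non-trivially, so it has finite index~\cite{Ti}. By the Koecher principle, $F-F'$ is constant.

Now let $\gamma$ be the class of order $N$ from Corollary~\ref{coset}. Only the matrices $\mathsf S\mathsf T^j$ contribute to $F_\gamma'$. As $L$ has rank $20$ and determinant $N^2$, we have $(\rho(\mathsf S)^{-1}\ee_0)_\gamma=-1/N$. With respect to the expansion in $p$ this gives
$$F'_\gamma=-\Bigl[\Phi_g\Bigl(-\frac1{N\tau},\frac z{N\tau},\frac\sigma N-\frac{z^2}{N\tau}\Bigr)^{-1}\Bigr]_{(n-1)/N}.$$
By the definition of $\Phi_g$ and the transformation laws of $\eta_g$ and $\phi_{-2,1}$, the coefficient of $p^{(n-1)/N}$ is
$$\frac{N\,(\phi_g^{(n)})^{\mathsf S}(N\tau,z)}{\eta_g(\tau)\,\phi_{-2,1}(N\tau,z)} .$$
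Since $n\geq2$, this is also the coefficient in $F_\gamma$. Theorem~\ref{formula} gives the assertion for small $z$, and hence for all $z$. \qed

\begin{cor}\label{module}
Let $H\subset M_{24}$ act symplectically on a manifold $X$ of type $K3^{[n]}$ such that $H^2(X,\Q)\oplus\Q\cong\Q^{24}$ as $H$-modules. Then the elliptic genus of $X$ equals $K^{(n)}|_H$ in $R(H)[y^{\pm1}][[q]]$.
\end{cor}

\pf Every element of $H$ is of Mathieu type, so the characters agree by Theorem~\ref{main}. \qed

\begin{rem}
As in~\cite{CH}, this is a statement about virtual modules, and it does not construct an action of $M_{24}$ on a geometric object. By~\cite{FWZ2} and~\cite[Table~1]{HM}, six further classes of ${\rm Co}_0$ act symplectically on manifolds of type $K3^{[n]}$. They have orders $3$, $5$, $6$, $9$, $10$, $12$ and do not meet $M_{24}$. One may expect them to be governed by the twining genera of~\cite{DM}; we have not proved this.
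\end{rem}

\end{document}
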